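\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\Cover}{\mathrm{Cover}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Recovering Crystals from Multi-covers\\ and Delaunay Mosaics of Order $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-fold cover of a locally finite set $X\subseteq\R^n$ consists of the points
within a given distance of at least $k$ points of $X$.
We prove that every periodic set in $\R^2$ or $\R^3$ is determined up to congruence
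by the volume fractions of its $k$-fold covers,
which solves the completeness problem for the density fingerprint.
It is also determined by the distribution of radii in its order-$k$ Delaunay mosaics,
and by the Euler characteristics of its $k$-fold covers,
hence by their persistent homology.
If the points are displaced by independent Gaussian noise,
then the expectation of each of these statistics determines the periodic set
and the noise level, in every dimension $n\ge2$.
\end{abstract}

\section{Introduction}
\label{sec:1}

Given a locally finite set $X\subseteq\R^n$, write $N(x,r)$ for the number of its points
in the closed ball with center $x$ and radius $r$.
The \emph{$k$-fold cover}, $\Cover_k(X,r)$, is the set of points $x$ with $N(x,r)\ge k$.
It is decomposed by the order-$k$ Voronoi tessellation, whose dual is the
\emph{order-$k$ Delaunay mosaic}.
In general position, the $n$-cells of this mosaic correspond to the spheres that pass
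through $n+1$ points of $X$ and have between $k-n$ and $k-1$ points inside.

For a Poisson point process, Edelsbrunner and Nikitenko \cite{EdNi19}
compute the expected number of cells of each order and radius.
They suggest that such statistics, combined with the topology of the $k$-fold covers
\cite{EdOs21}, may reveal long-range order in arrangements of particles.
We prove that they reveal a crystal completely.

A \emph{crystal} is a set $A=M+\Lambda$, in which $\Lambda\subseteq\R^n$ is a lattice of full rank
and $M$ is a non-empty finite set of points that are distinct modulo $\Lambda$.
Two crystals are \emph{congruent} if an isometry of $\R^n$, possibly reversing orientation,
maps one to the other.
For a \emph{noise level} $s\ge0$, let
\[
  X(A,s)=\{p+sZ_p \mid p\in A\},
\]
in which the $Z_p$ are independent standard Gaussian vectors. In particular, $X(A,0)=A$.
We consider three statistics of $X=X(A,s)$, each defined for all $k\ge1$ and $r\ge0$.
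\begin{itemize}
\item The \emph{volume}, $\psi_k(r)$, is the expected fraction of space that belongs to $\Cover_k(X,r)$.
\item The \emph{cell count}, $d_k(r)$, is the expected number per unit volume of $n$-simplices
  spanned by $X$ whose circumsphere has radius at most $r$ and between $k-n$ and $k-1$ points inside.
  For $s>0$, this is the count of $n$-cells studied in \cite{EdNi19}.
  For $s=0$, a sphere through more than $n+1$ points is counted once for each inscribed simplex.
\item The \emph{Euler characteristic}, $e_k(r)$, is the limit of
  $W^{-n}\,\E[\chi(\Cover_k(X\cap[0,W]^n,r))]$ as $W\to\infty$.
  Its existence is shown in Section~\ref{sec:5}.
\end{itemize}

The functions $\psi_k$ of a crystal are equivalent to its \emph{density fingerprint},
introduced by Edelsbrunner, Heiss, Kurlin, Smith and Wintraecken \cite{EHKSW21}
for the comparison of crystalline materials.
They prove that the fingerprint is continuous and that it determines generic crystals in $\R^3$,
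and they leave the general case open.
The gap matters because crystals with symmetry are not generic.
In $\R^1$, the fingerprint does not determine the crystal \cite{AnKu22}.
Our first theorem closes the gap and extends to noisy crystals.

\begin{theorem}[Volumes Determine the Crystal]
\label{thm:volume}
Let $X=X(A,s)$ and $Y=X(B,s')$ for crystals $A,B\subseteq\R^n$, and assume
\begin{equation}
  n\in\{2,3\},\qquad\text{or}\qquad n\ge4 \text{ and } s>0 .
  \label{eq:range}
\end{equation}
If $\psi_k^X(r)=\psi_k^Y(r)$ for all $k$ and $r$, then $s=s'$ and $A$ is congruent to $B$.
The conclusion holds even if we only assume $\sup_k|\psi_k^X(r)-\psi_k^Y(r)|\to0$ as $r\to\infty$.
\end{theorem}

Equivalently, it is enough to know the distribution of the number of points
in one randomly placed ball, for each radius.
The variance of this number is not enough, since it depends only on the diffraction intensities,
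which different crystals can share \cite{Pat44}.
Other complete invariants of crystals are known,
but they record entire local clusters up to isometry \cite{AnKu21}.
The second theorem replaces volume by combinatorial and topological data.

\begin{theorem}[Radii and Topology Determine the Crystal]
\label{thm:topology}
Let $X=X(A,s)$ and $Y=X(B,s')$ satisfy \eqref{eq:range}.
Each of the following conditions implies that $s=s'$ and that $A$ is congruent to $B$:
\begin{enumerate}
\item[\rm(a)] $d_k^X(r)=d_k^Y(r)$ for all $k$ and $r$;
\item[\rm(b)] $e_k^X(r)=e_k^Y(r)$ for all $k$ and $r$.
\end{enumerate}
\end{theorem}

The Euler characteristic is the alternating sum of the Betti numbers.
By (b), the persistence diagrams of the $k$-fold covers, normalized per unit volume,
are therefore a complete invariant of crystals in $\R^2$ and $\R^3$.
We are not aware of an earlier result of this kind.
Long-range order is essential: in every dimension $n\ge2$, there are non-congruent
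\emph{finite} sets whose $k$-fold covers have equal volumes and equal Euler characteristics.

The proofs use only large balls.
The number of points in such a ball is governed by a Fourier series \cite{Ken48},
whose terms oscillate in $r$ with frequencies equal to the lengths of the dual lattice vectors.
These lengths fall into rationally independent classes,
a fact used for the square lattice by Heath-Brown \cite{Hea92}
and by Bleher, Cheng, Dyson and Lebowitz \cite{BCDL93}.
Varying the classes one at a time, we recover those moments of the series
that involve each class at most once.
The main step is to obtain the missing moments.
For this, we express each low frequency by pairs of high frequencies from unused classes,
with a radial version of Sayre's equation from X-ray crystallography \cite{Say52}.

\paragraph{Outline.}
Section~\ref{sec:2} finds the limit laws for the number of points in a large ball.
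Section~\ref{sec:3} shows that the classes of lengths are independent and sparse.
Section~\ref{sec:4} reconstructs the crystal from the limit laws and proves Theorem~\ref{thm:volume}.
Section~\ref{sec:5} counts large Delaunay spheres, proves Theorem~\ref{thm:topology},
and gives the examples.
Section~\ref{sec:6} lists what remains open.

\section{Large Balls}
\label{sec:2}

We fix $X=X(A,s)$ and $Y=X(B,s')$ in $\R^n$, with $n\ge2$.
Notation introduced for $X$ is also used for $Y$, with superscripts where needed.
Implied constants may depend on the crystals and the noise levels.

\paragraph{Fourier series.}
Let $|\Lambda|$ be the volume of a fundamental domain of $\Lambda$,
let $\rho=|M|/|\Lambda|$ be the density, and let $\nu_n$ be the volume of the unit ball.
The \emph{dual lattice} $\Lambda^*$ consists of the vectors $\xi$ with
$\ip{\xi}{v}\in2\pi\Z$ for all $v\in\Lambda$. For $\xi\in\Lambda^*$ and $\ell>0$, set
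\[
  a(\xi)=\frac1{|\Lambda|}\sum_{p\in M}e^{-\ii\ip{\xi}{p}},
  \qquad
  f_\ell(x)=\sum_{\xi\in\Lambda^*,\ |\xi|=\ell}a(\xi)\,e^{\ii\ip{\xi}{x}} .
\]
Then $|a(\xi)|\le a(0)=\rho$, and each $f_\ell$ is a real trigonometric polynomial, possibly zero.
In expectations and $L^q$-norms, $x$ is uniformly distributed in a fundamental domain
and independent of the noise.
If $H$ is integrable and $\widehat H(\xi)=\int H(v)e^{-\ii\ip{\xi}{v}}\dd v$,
then the periodic function
\begin{equation}
  \E\Bigl[\,\sum_{p\in X}H(x-p)\Bigm| x\Bigr]
  \quad\text{has the Fourier coefficients}\quad
  a(\xi)\,e^{-s^2|\xi|^2/2}\,\widehat H(\xi).
  \label{eq:fourier}
\end{equation}
Write $\sigma_r=2(2\pi r)^{(n-1)/2}$ and $\omega=e^{-\ii\pi(n+1)/4}$.
By the asymptotics of Bessel functions \cite[Chapter VIII]{Ste93},
the Fourier transform of the ball of radius $r$ is
\begin{equation}
  \sigma_r\,|\xi|^{-(n+1)/2}
  \Bigl(\Real\bigl(\omega e^{\ii r|\xi|}\bigr)+O\bigl(1/(r|\xi|)\bigr)\Bigr).
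  \label{eq:ball}
\end{equation}

\paragraph{Phases.}
Let $L$ be the discrete set of \emph{lengths} of the non-zero vectors in the dual lattices of $A$ and $B$.
Let $\Gamma\subseteq\R$ be the additive group generated by $L$,
and let $\Theta$ be the compact metrizable group of all homomorphisms from $\Gamma$ to the unit circle.
Each radius $r$ defines $\theta_r\in\Theta$ by $\theta_r(\gamma)=e^{\ii r\gamma}$.
Since $e^{\ii r\gamma}$ has mean zero for $\gamma\ne0$, Weyl's criterion shows that
$\theta_r$ is equidistributed for the Haar probability measure as $r\to\infty$.
In particular, every $\theta\in\Theta$ is the limit of $\theta_r$ along some sequence $r\to\infty$.
Define
\begin{equation}
  G_\theta=\sum_{\ell\in L}w_\ell\,\Real\bigl(\omega\,\theta(\ell)\bigr)\,f_\ell,
  \qquad\text{with}\quad w_\ell=\ell^{-(n+1)/2}e^{-s^2\ell^2/2}.
  \label{eq:G}
\end{equation}
Because $\sum_{\xi\ne0}|\xi|^{-(n+1)}<\infty$, this series converges in $L^2$,
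uniformly in $\theta$. Hence $G_\theta\in L^2$ depends continuously on $\theta$.

\begin{lemma}[Limit Laws]
\label{lem:limit}
There is a constant $c_n>0$ with the following property.
Let $\Law_\theta$ be the law of the sum of $G_\theta(x)$ and an independent centered Gaussian
with variance $c_n\rho s$. If $r\to\infty$ and $\theta_r\to\theta$, then
\[
  D_r=\bigl(N(x,r)-\rho\nu_nr^n\bigr)/\sigma_r
\]
converges in distribution to $\Law_\theta$.
\end{lemma}

\begin{proof}
By \eqref{eq:fourier}, \eqref{eq:ball} and Parseval's identity,
$\E[D_r\mid x]$ differs from $G_{\theta_r}$ by $O(1/r)$ in $L^2$.
This proves the lemma for $s=0$.
It also shows that the counting function of $A$ itself satisfies
\begin{equation}
  \|N_A(\cdot,t)-\rho\nu_nt^n\|_2=O\bigl(1+t^{(n-1)/2}\bigr).
  \label{eq:kendall}
\end{equation}

Now let $s>0$. Let $\pi_r(t)$ be the probability that a point of $A$ at distance $t$ from $x$
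is moved into the ball, and note that $\pi_r$ is decreasing.
Given $x$, the count $N(x,r)$ is a sum of independent Bernoulli variables with total variance
\[
  V(x)=\sum_{p\in A}g_r(|x-p|)=-\int_0^\infty N_A(x,t)\dd g_r(t),
  \qquad\text{in which } g_r=\pi_r(1-\pi_r).
\]
For fixed $u$, $\pi_r(r+su)$ tends to the probability that a standard normal variable exceeds $u$.
Moreover, $g_r(r+su)$ is at most the probability that $|Z_p|\ge|u|$.
Dominated convergence gives $\E[V]/\sigma_r^2\to c_n\rho s$, with $c_n>0$ depending only on $n$.
Since $|\mathrm{d}g_r|\le|\mathrm{d}\pi_r|$, and $\pi_r$ has a Gaussian tail beyond $r$,
\eqref{eq:kendall} gives $\|V-\E[V]\|_2=O(\sigma_r)$.
Thus $V/\sigma_r^2\to c_n\rho s$ in probability.
The central limit theorem, applied conditionally on $x$, finishes the proof.
\end{proof}

\section{Lengths}
\label{sec:3}

Let $K\subseteq\R$ be the field generated by the entries of the Gram matrices of the two dual lattices.
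It contains $\ell^2$ for every $\ell\in L$.
We write $\ell\sim\ell'$ if $\ell\ell'\in K$, and we call the equivalence classes of this relation
the \emph{classes} of lengths.

\paragraph{Independence.}
Finitely many lengths generate a Galois extension of $K$.
Each of them is an eigenvector of the Galois group, and two of them have the same character
iff they are in the same class.
Lengths from distinct classes are therefore linearly independent over $K$.
Writing $\Gamma_c$ for the group generated by the class $c$, and $\Theta_c$ for its group of characters,
we get
\begin{equation}
  \Gamma=\bigoplus\nolimits_c\Gamma_c
  \qquad\text{and}\qquad
  \Theta=\prod\nolimits_c\Theta_c .
  \label{eq:product}
\end{equation}
In words, the phases in different classes can be chosen independently.

\paragraph{Sparseness.}
The next lemma holds for all lattices, rational or not. It is false for $n=1$.

\begin{lemma}[Sparse Classes]
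\label{lem:sparse}
Let $\eta\in\Lambda^*$ be non-zero and $\varepsilon>0$.
The number of $\xi\in\Lambda^*\setminus\{0,-\eta\}$ with $|\xi|\le T$ that satisfy
$|\xi|\sim|\eta|$ or $|\xi|\sim|\xi+\eta|$ is $O_{\eta,\varepsilon}(T^{n-1+\varepsilon})$.
\end{lemma}

\begin{proof}
We treat the two conditions together, writing $\zeta=\eta$ for the first and $\zeta=\xi+\eta$ for the second.
The condition says that $y=|\xi||\zeta|$ belongs to $K$. With $u=\ip{\xi}{\zeta}$, we have in both cases
\begin{equation}
  (y-u)(y+u)=Q(\xi),
  \qquad\text{in which } Q(\xi)=|\xi|^2|\eta|^2-\ip{\xi}{\eta}^2 .
  \label{eq:lagrange}
\end{equation}
The quadratic form $Q$ is constant along lines parallel to $\eta$.
Since $n\ge2$, there is $\xi_0\in\Lambda^*$ with $Q(\xi_0)\ne0$.

We first pass to a number field.
Consider the $\Q$-algebra generated by the entries of the two Gram matrices
and the inverse of $|\eta|^2Q(\xi_0)$.
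Its integral closure in $K$ contains $y$, because it contains $y^2$.
By Noether's finiteness theorem, this closure is a finitely generated $\Q$-algebra,
so by the Nullstellensatz it has a homomorphism onto a number field $F$.
We mark images under this homomorphism with a bar.
Then $\overline{|\eta|^2}\ne0$, and $\overline Q$ is a non-zero polynomial in the integer coordinates of $\xi$.
Hence $\overline Q(\xi)=0$ for only $O(T^{n-1})$ vectors with $|\xi|\le T$.

The other vectors lie on $O(T^{n-1})$ lines parallel to $\eta$, and we fix one such line.
There is a positive integer $m$, independent of $\xi$ and $T$, for which $m\overline u$ and $m\overline y$
are algebraic integers, and all their conjugates are $O(T^2)$.
By \eqref{eq:lagrange}, $\beta=m(\overline y+\overline u)$ divides the non-zero algebraic integer
$m^2\overline Q$, which depends only on the line and has norm $T^{O(1)}$.
This integer has $O(T^{\varepsilon/2})$ ideal divisors.
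By Dirichlet's unit theorem, each of them has $(\log T)^{O(1)}$ generators whose conjugates are all $O(T^2)$.
So there are $O(T^\varepsilon)$ choices for $\beta$, and each determines
$2m\overline u=\beta-m^2\overline Q/\beta$.
Along the line, $\overline u$ is a polynomial of degree one or two with leading coefficient
$\overline{|\eta|^2}\neq0$. Each choice of $\beta$ thus accounts for at most two vectors.
\end{proof}

\section{Reconstruction}
\label{sec:4}

This section proves the statement from which both theorems follow.

\begin{lemma}[Reconstruction]
\label{lem:reconstruction}
Assume \eqref{eq:range}. If $X$ and $Y$ have the same density, and
$\Law_\theta^X=\Law_\theta^Y$ for all $\theta\in\Theta$, then $s=s'$ and $A$ is congruent to $B$.
\end{lemma}

We assume its hypotheses until the proof is complete.
The second moment of $\Law_\theta$ is
\[
  c_n\rho s+\tfrac12\sum\nolimits_\ell w_\ell^2\,\|f_\ell\|_2^2\,
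  \bigl(1+\Real(\omega^2\theta(2\ell))\bigr).
\]
As a function on $\Theta$, its Fourier coefficient at $2\ell$ determines $w_\ell^2\|f_\ell\|_2^2$,
and its constant term then determines $c_n\rho s$. Hence $s=s'$.
Dividing the characteristic functions by their common Gaussian factor,
we conclude that $G_\theta^A$ and $G_\theta^B$ have the same law for every $\theta$.

\paragraph{Distinct classes.}
We say that a polynomial in the $f_\ell$ is \emph{shared} if it has the same expectation for $A$ as for $B$.
The goal is to show that all polynomials are shared.

\begin{lemma}[Moments from Distinct Classes]
\label{lem:distinct}
If $\ell_1,\dots,\ell_j$ belong to distinct classes, then $f_{\ell_1}\cdots f_{\ell_j}$ is shared.
\end{lemma}

\begin{proof}
For a class $c$ and $\theta\in\Theta_c$, let $G_{c,\theta}$ be the part of the series \eqref{eq:G} with $\ell\in c$.
We claim that it converges in $L^q$, uniformly in $\theta$, for every $q<\infty$.
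This is clear if $s>0$.
If $s=0$, then $n\le3$, so $n-1\le(n+1)/2$, and Lemma~\ref{lem:sparse} gives
\[
  \sum_{\xi\in\Lambda^*,\ |\xi|\in c}|\xi|^{-q'(n+1)/2}<\infty
  \qquad\text{for every } q'>1 .
\]
The claim follows from the Hausdorff--Young inequality.

Let $c_b$ be the class of $\ell_b$. For $1\le b\le j$, choose $\theta_b\in\Theta_{c_b}$
and set $h_b=G_{c_b,\theta_b}-G_{c_b,1}$, in which $1$ is the trivial character.
By \eqref{eq:product}, for every $I\subseteq\{1,\dots,j\}$ there is $\theta\in\Theta$
with $G_\theta=G_1+\sum_{b\in I}h_b$.
Taking the alternating sum of the characteristic functions over all $I$, we see that
\[
  (\ii t)^{-j}\,\E\Bigl[e^{\ii tG_1}\prod\nolimits_b\bigl(e^{\ii th_b}-1\bigr)\Bigr]
\]
is the same for $A$ and $B$ for every real $t\ne0$.
The normalized integrand is dominated by $\prod_b|h_b|$, which is integrable by the claim.
Letting $t\to0$ shows that $\E[h_1\cdots h_j]$ is the same for $A$ and $B$.
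Finally, we multiply by $\prod_b\theta_b(-\ell_b)$ and integrate over all $\theta_b$.
By the orthogonality of characters, this replaces each $h_b$ by $\tfrac12\omega w_{\ell_b}f_{\ell_b}$.
The weights are non-zero and the same for $A$ and $B$, so the lemma follows.
\end{proof}

\paragraph{Sayre's equation.}
Sayre \cite{Say52} observed that the square of a sum of equal and separated atoms
is again such a sum, so each Fourier coefficient is an average of products of two others.
We need a version that refers only to lengths and avoids prescribed classes.
Let $C$ be a finite set of classes, let $\varphi\colon\R\to\R$ be continuous with compact support, and define
\[
  S_T=\frac{(2\pi)^n}{\nu_nT^n}\sum_{\ell\le T}\ \sum_{\ell'\not\sim\ell}
      \varphi(\ell'-\ell)\,f_\ell f_{\ell'},
\]
in which $\ell$ and $\ell'$ range over the lengths whose classes are not in $C$.
This is a finite sum, and it is the same polynomial for $A$ and for $B$.
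Let $\varphi^*(\ell)$ be the average of $\varphi(\ell u_1)$ over all unit vectors $u=(u_1,\dots,u_n)$.

\begin{lemma}[Radial Sayre Equation]
\label{lem:sayre}
Every $\Lambda$-periodic trigonometric polynomial $P$ satisfies
\[
  \lim_{T\to\infty}\E[P\,S_T]=\sum_{\ell\in L}\varphi^*(\ell)\,\E[P\,f_\ell].
\]
\end{lemma}

\begin{proof}
It suffices to find the limit of each Fourier coefficient of $S_T$.
The coefficient at $0$ vanishes because $\ell\ne\ell'$.
The coefficient at $\eta\ne0$ is
\[
  \frac{(2\pi)^n}{\nu_nT^n}\sum_{|\xi|\le T}\varphi\bigl(|\xi+\eta|-|\xi|\bigr)\,a(-\xi)\,a(\xi+\eta),
\]
except that we must omit $\xi=0$, $\xi=-\eta$, the vectors with $|\xi|\sim|\xi+\eta|$,
and those for which the class of $|\xi|$ or $|\xi+\eta|$ is in $C$.
By Lemma~\ref{lem:sparse}, these are $o(T^n)$ bounded terms, so we may keep them.
We may also replace $|\xi+\eta|-|\xi|$ by $\ip{\eta}{\xi/|\xi|}$,
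since the difference tends to zero as $|\xi|\to\infty$. Now expand
\[
  a(-\xi)\,a(\xi+\eta)=\frac1{|\Lambda|^2}\sum_{p,q\in M}e^{-\ii\ip{\eta}{p}}\,e^{\ii\ip{\xi}{q-p}} .
\]
For $p\ne q$, the last factor is a non-trivial character of $\Lambda^*$.
Its sum against a Riemann integrable function of $\xi/T$ is $o(T^n)$,
as we see by shifting $\xi$ by a fixed vector on which the character is not $1$.
For $p=q$, we get a Riemann sum over a lattice with $|\Lambda|/(2\pi)^n$ points per unit volume.
The coefficient therefore tends to $a(\eta)\,\varphi^*(|\eta|)$, as required.
\end{proof}

\begin{lemma}[All Moments]
\label{lem:all}
Every polynomial in the $f_\ell$ is shared.
\end{lemma}

\begin{proof}
We prove by induction on $j$ that
\[
  P=f_{\ell_1}\cdots f_{\ell_j}\cdot f_{\ell_1'}\cdots f_{\ell_m'}
\]
is shared whenever $m\ge0$, the lengths $\ell_1,\dots,\ell_j$ are arbitrary,
and $\ell_1',\dots,\ell_m'$ belong to distinct classes.
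For $j=0$, this is Lemma~\ref{lem:distinct}.
Assume the statement for $j$, let $P$ be as above, and let $C$ consist of the classes of $\ell_1',\dots,\ell_m'$.
Every term of $PS_T$ has the same form, with $m+2$ in place of $m$, so $PS_T$ is shared.
By Lemma~\ref{lem:sayre},
\[
  \sum\nolimits_\ell\varphi^*(\ell)\,\bigl(\E[P^Af_\ell^A]-\E[P^Bf_\ell^B]\bigr)=0
\]
for every $\varphi$. Only finitely many terms in this sum are non-zero.
The distributions of $\ell u_1$, for different $\ell$, are linearly independent
because their supports are the strictly nested intervals $[-\ell,\ell]$.
Hence each term vanishes, which means that $Pf_\ell$ is shared for every $\ell$.
This is the statement for $j+1$.
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:reconstruction}.}
Each $f_\ell$ is bounded, so by Lemma~\ref{lem:all} the sequence $(f_\ell(x))_{\ell\in L}$
has the same law for $A$ as for $B$.
The sequence is a continuous function of a point on a compact torus,
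so the support of its law is the set of its values.
Hence for every $x\in\R^n$ there is $y\in\R^n$ with $f_\ell^A(x)=f_\ell^B(y)$ for all $\ell$.
The Poisson summation formula gives
\[
  \sum_{p\in A}e^{-t|x-p|^2}
  =\Bigl(\frac{\pi}{t}\Bigr)^{n/2}\Bigl(\rho+\sum\nolimits_\ell e^{-\ell^2/(4t)}f_\ell^A(x)\Bigr)
  =\sum_{q\in B}e^{-t|y-q|^2}
\]
for all $t>0$.
Thus the multiset of distances from $x$ to the points of $A$
equals the multiset of distances from $y$ to the points of $B$.

Fix affinely independent points $q_0,\dots,q_n\in B$.
For each $x$, there are $p_0,\dots,p_n\in A$ with $|x-p_i|=|y-q_i|$ for all $i$.
As $A$ is countable, one choice of the $p_i$ works for all $x$ in a set $\Omega$ that is not a null set.
Subtracting the squared equation for $i=0$ from the others and solving for $y$,
we find an affine map $\Phi$ with $y=\Phi(x)$ on $\Omega$.
The polynomial identity $|\Phi(x)-q_0|^2=|x-p_0|^2$ holds on $\Omega$ and hence everywhere,
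so $\Phi$ is an isometry. For every $t>0$, the real analytic functions
\[
  \sum_{p\in A}e^{-t|x-p|^2}\qquad\text{and}\qquad\sum_{p\in\Phi^{-1}(B)}e^{-t|x-p|^2}
\]
agree on $\Omega$ and hence everywhere. Letting $t\to\infty$ gives $A=\Phi^{-1}(B)$. \qed

\paragraph{Proof of Theorem~\ref{thm:volume}.}
The number $\psi_k(r)$ is the probability that $N(x,r)\ge k$.
The weaker hypothesis of the theorem thus says that the distribution functions of $N(x,r)$
for $X$ and for $Y$ become uniformly close as $r\to\infty$.
By Lemma~\ref{lem:limit}, $N(x,r)/(\nu_nr^n)$ tends to the density in probability,
so the two densities are equal.
Given $\theta\in\Theta$, we let $r\to\infty$ with $\theta_r\to\theta$,
and Lemma~\ref{lem:limit} gives $\Law_\theta^X=\Law_\theta^Y$.
Now apply Lemma~\ref{lem:reconstruction}. \qed

\section{Counting}
\label{sec:5}

The cell counts see $N(x,r)$ only at the centers and radii of circumspheres.
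We show that large circumspheres nevertheless obey the same limit laws as randomly placed spheres.

\paragraph{Large Delaunay spheres.}
Let $U=(p_0,\dots,p_n)$ be an ordered tuple of affinely independent points of $X$.
Write $z_U$ and $r_U$ for the center and the radius of its circumsphere,
and call $\uu_U=((p_i-z_U)/r_U)_i$ its \emph{shape}.
Let $m_U^-$ and $m_U^+$ be the numbers of points of $X$ in the open and in the closed ball
bounded by this sphere, and set
\[
  D_U^\pm=(m_U^\pm-\rho\nu_nr_U^n)/\sigma_{r_U}.
\]
For a tuple $\uu$ of $n+1$ points, let $J(\uu)$ be $n!$ times the volume of their convex hull.
We write $\mathrm{d}\uu$ for the product of the surface measures on $(\Sph^{n-1})^{n+1}$.
Finally, we define a measure $\mu_R$ by
\[
  \int F\dd\mu_R=\frac1{R^{n^2}|\Lambda|}\,
  \E\Bigl[\sum\nolimits_U F\bigl(r_U/R,\ \uu_U,\ \theta_{r_U},\ D_U^-,\ D_U^+\bigr)\Bigr],
\]
summing over the tuples with $r_U\le R$ whose center lies in a fundamental domain of $\Lambda$.

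\begin{lemma}[Large Delaunay Spheres]
\label{lem:spheres}
As $R\to\infty$, the measure $\mu_R$ converges weakly to the measure $\mu$ given by
\[
  \int F\dd\mu=\rho^{n+1}\int_0^1 b^{n^2-1}\int J(\uu)\int_\Theta\int_\R
  F(b,\uu,\theta,t,t)\dd\Law_\theta(t)\dd\theta\dd\uu\dd b .
\]
\end{lemma}

\begin{proof}
The tuples $(0,v_1,\dots,v_n)$ with circumradius at most $1$ form a bounded semi-algebraic set.
After scaling by $1/R$, the total mass of $\mu_R$ is a Riemann sum for $\rho^{n+1}$ times its volume,
in which the noise moves each point by a Gaussian vector of scale $s/R$.
The spherical Blaschke--Petkantschin formula \cite[Section 7.3]{ScWe08},
$\mathrm{d}p_0\cdots\mathrm{d}p_n=r^{n^2-1}J(\uu)\dd z\dd r\dd\uu$,
shows that the limit is the total mass of $\mu$.
It therefore suffices to prove $\liminf\int F\dd\mu_R\ge\int F\dd\mu$
for every continuous $F\ge0$ with compact support in the region where $0<b<1$ and $J(\uu)>0$.
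We extend $F$ continuously, with such a support, to shapes $\uu$ in $(\R^n)^{n+1}$.
Below, $r/R$ stays in a compact subset of $(0,1)$, and all estimates are uniform in $r$.

\emph{Step 1: thin shells.}
Put $\varepsilon=R^{-3(n-1)/4}$ and $\delta=\varepsilon R$, so that
$\varepsilon R^{n-1}$ tends to infinity but is $o(\sigma_R)$.
Call $\{p \mid r^2<|p-x|^2\le r^2+\delta\}$ the \emph{shell} at $(x,r)$.
Its width is of order $\varepsilon$.
Let $\lambda_{x,r}$ be the measure that places the mass $2/(\delta r^{n-2})$ at $(p-x)/r$,
for each point $p\in X$ in the shell.
We claim that $\lambda_{x,r}$ converges weakly, in probability,
to $\rho$ times the surface measure of $\Sph^{n-1}$.

It is enough to test this against a polynomial $\pi$.
Let $H(v)=\pi(-v/r)$ if $r^2<|v|^2\le r^2+\delta$, and $H(v)=0$ otherwise.
The mean of $\sum_pH(x-p)$ is $\rho\int H$, which gives the claimed limit.
The Fourier transforms of a polynomial times the unit sphere or the unit ball
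decay like $|\xi|^{-(n-1)/2}$ and $|\xi|^{-(n+1)/2}$, respectively \cite[Chapter VIII]{Ste93}.
Viewing the shell once as a union of spheres and once as a difference of two balls, we get
\[
  |\widehat H(\xi)|^2=O\bigl(R^{n-1}|\xi|^{-(n-1)}\min\{\varepsilon^2,|\xi|^{-2}\}\bigr).
\]
The sum of these bounds over the non-zero $\xi\in\Lambda^*$ is $O(\varepsilon R^{n-1})$.
By \eqref{eq:fourier}, this bounds the variance of the conditional mean of $\sum_pH(x-p)$ given $x$.
The mean conditional variance is at most $\rho\int H^2=O(\varepsilon R^{n-1})$.
The normalizing factor is of order $1/(\varepsilon R^{n-1})$,
so the variance of $\int\pi\dd\lambda_{x,r}$ tends to zero. This proves the claim.

\emph{Step 2: spreading each tuple.}
For a fixed $U$, the numbers $t_i=|p_i-x|^2-r^2$ are affine functions of $x$ and $|x|^2-r^2$,
and the determinant of this affine map has absolute value $2^nJ(U)$.
The tuple lies in the shell at $(x,r)$ iff all $t_i$ belong to $(0,\delta]$. Hence
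\[
  \frac{2^nJ(U)}{\delta^{n+1}}\iint \mathbf 1[U\text{ lies in the shell at }(x,r)]\;2r\dd r\dd x\ \le\ 1 .
\]
Write $F_U$ for the term of $U$ in $\int F\dd\mu_R$, and put $\uu=((p_i-x)/r)_i$,
so $J(U)=r^nJ(\uu)$.
Multiplying by $F_U$, summing over $U$, and using the invariance under $\Lambda$, we get
\begin{equation}
  \int F\dd\mu_R\ \ge\ R^{-n^2}\int r^{n^2-1}\,
  \E\Bigl[\int F_U\,J(\uu)\dd\lambda_{x,r}^{\otimes(n+1)}(\uu)\Bigr]\dd r ,
  \label{eq:spread}
\end{equation}
in which $U$ denotes the tuple that corresponds to $\uu$.

\emph{Step 3: comparing the two spheres.}
If $U$ lies in the shell at $(x,r)$, then
\[
  t_i=2r\,\ip{u_i}{z_U-x}+\bigl(r_U^2-r^2-|z_U-x|^2\bigr)
  \qquad\text{for } 0\le i\le n .
\]
When $J(\uu)$ is bounded away from zero, solving this linear system gives
$|z_U-x|+|r_U-r|\le C\varepsilon$ for a constant $C$.
Then $m_U^-$, $m_U^+$ and $N(x,r)$ all lie between $N(x,r-2C\varepsilon)$ and $N(x,r+2C\varepsilon)$.
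The difference of these two bounds has mean $O(\varepsilon R^{n-1})=o(\sigma_R)$.
Therefore, on an event of probability $1-o(1)$, all tuples in the shell satisfy
\[
  F_U\ \ge\ F(r/R,\uu,\theta_r,D_r,D_r)-o(1).
\]
We restrict the expectation in \eqref{eq:spread} to this event and use Step~1
to replace $\lambda_{x,r}$ by its limit.
By Lemma~\ref{lem:limit}, we may replace the law of $D_r$ by $\Law_{\theta_r}$.
Since $\theta_r$ is equidistributed and $\Law_\theta$ is continuous in $\theta$,
the resulting lower bound tends to $\int F\dd\mu$.
\end{proof}

\paragraph{Euler characteristic.}
For a non-empty finite set $S$, let $r(S)$ be the radius of its smallest enclosing ball.
Apply the identity $\sum_{k=1}^Ny^{k-1}=\sum_{j\ge1}\binom Nj(y-1)^{j-1}$
to the counting function of a finite set $P$.
The additivity of the Euler characteristic on unions of convex bodies gives
\begin{equation}
  \sum_{k\ge1}\chi(\Cover_k(P,r))\,y^{k-1}=\sum_{S\subseteq P,\ r(S)\le r}(y-1)^{|S|-1}.
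  \label{eq:euler1}
\end{equation}
Call an affinely independent set $U$ \emph{centered} if the center of its smallest circumsphere
lies in the relative interior of its convex hull.
This is the critical case in the Morse theories of \cite{BaEd17,EdNi19,ReBo24}.
If $P$ is in general position, then the points of $S$ on the boundary of its smallest enclosing ball
form a centered set $U$.
The sets $S$ with a given $U$ are obtained by adding any of the $m_U$ points of $P$ inside this ball.
The right-hand side of \eqref{eq:euler1} then equals
\begin{equation}
  \sum_{U\text{ centered},\ r(U)\le r}(y-1)^{|U|-1}\,y^{m_U}.
  \label{eq:euler2}
\end{equation}
Take $P=X\cap[0,W]^n$.
For bounded $r$, the boundary of the window affects an expected number of $O(W^{n-1})$ terms
in \eqref{eq:euler1} if $s=0$, and in \eqref{eq:euler2} if $s>0$.
Hence the limits $e_k(r)$ exist, and the signed measures $\mathrm{d}e_k$ are obtained by
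counting these terms per unit volume.

\paragraph{Proof of Theorem~\ref{thm:topology}.}
By Lemma~\ref{lem:reconstruction} and the continuity of $\Law_\theta$,
it suffices to show that each statistic determines $\rho$ and the numbers
\[
  I(h,t)=\int_\Theta h(\theta)\int_\R e^{\ii tv}\dd\Law_\theta(v)\dd\theta
\]
for all continuous functions $h$ on $\Theta$ and all real $t\ne0$.

(a) By induction on $m$, the functions $d_k$ determine the expected number per unit volume
of simplices with radius at most $r$ and exactly $m$ points inside.
They thus determine the total mass of $\mu_R$, and Lemma~\ref{lem:spheres} gives $\rho$.
Knowing $\rho$, we also know the joint distribution of $\theta_{r_U}$ and $D_U^-$ under $\mu_R$,
and Lemma~\ref{lem:spheres} gives $I(h,t)$.

(b) We have $\rho=e_1(0)$. The functions $e_k$ therefore determine
\[
  \Sigma_R=R^{-n^2}\sum_{k\ge1}\int_{(R/2,R]}h(\theta_r)\,\sigma_r^n\,
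  \exp\Bigl(\ii t\,\frac{k-1-\rho\nu_nr^n}{\sigma_r}\Bigr)\dd e_k(r).
\]
Suppose first that $s>0$, and use \eqref{eq:euler2} with $y=e^{\ii t/\sigma_r}$.
Then $R^{n^2}\Sigma_R$ is the expected sum, per unit volume, of
\begin{equation}
  h(\theta_r)\,\sigma_r^n\,\bigl(e^{\ii t/\sigma_r}-1\bigr)^{|U|-1}
  \exp\Bigl(\ii t\,\frac{m_U-\rho\nu_nr^n}{\sigma_r}\Bigr)
  \label{eq:term}
\end{equation}
over the centered sets $U$ with $r=r(U)$ in $(R/2,R]$.
There are $O(R^{nj})$ sets with $j+1$ points per unit volume, and each contributes $O(\sigma_R^{n-j})$.
For $j<n$, this adds up to $o(R^{n^2})$.
For $j=n$, we have $\sigma_r^n(e^{\ii t/\sigma_r}-1)^n\to(\ii t)^n$.
The centered shapes form a set with positive measure whose boundary has measure zero.
Lemma~\ref{lem:spheres} thus gives
\begin{equation}
  \lim_{R\to\infty}\Sigma_R=C_n\,\rho^{n+1}(\ii t)^n\,I(h,t),
  \label{eq:sigma}
\end{equation}
in which $C_n>0$ depends only on $n$.

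If $s=0$, we fix $R$ and $W$ and move the points of $P$ slightly into general position.
The motion can be so small that every $r(S)$ stays closer to its old value than to any other old value.
By \eqref{eq:euler1}, the jump of the left-hand side at an old value $r$ is then the sum of
the terms \eqref{eq:euler2} of the moved set whose old enclosing radius is $r$.
So we again obtain the terms \eqref{eq:term}, and those with $|U|\le n$ are negligible as before.
Suppose $U$ spans an $n$-simplex of $A$ whose circumcenter is not on its boundary.
Then $U$ is centered after the motion iff it is centered before, and
$m_U^-\le m_U\le m_U^+$ away from the boundary of the window.
The other sets of $n+1$ points satisfy a non-trivial algebraic equation,
so there are $o(R^{n^2})$ of them per unit volume, each with a bounded contribution.
We let $W\to\infty$ and then $R\to\infty$.
By Lemma~\ref{lem:spheres}, $D_U^+-D_U^-$ tends to zero in $\mu_R$-measure,
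so \eqref{eq:sigma} holds in this case too. \qed

\paragraph{Two examples.}
The first example is the pair of crystals
\[
  \{0,1,3,4,5,7,9,10,12\}+15\Z
  \qquad\text{and}\qquad
  \{0,1,3,4,6,8,9,12,14\}+15\Z
\]
in $\R^1$, which is taken from \cite{EHKSW21,AnKu22}.
Their cyclic sequences of gaps are $(1,2,1,1,2,2,1,2,3)$ and $(1,2,1,2,2,1,3,2,1)$,
so the crystals are not congruent.
Direct inspection shows that the sums of $j$ consecutive gaps form the same multiset in both sequences
for $1\le j\le4$, and this extends to all $j$ by taking complements and adding periods.
Hence the two crystals have the same $d_k$,
and the same number per period of subsets of any given size and diameter.
The latter numbers determine the binomial moments of $N(x,r)$ and the right-hand side of \eqref{eq:euler1}.
So $\psi_k$ and $e_k$ agree as well, and both theorems fail for $n=1$.

For the second example, wrap the two crystals around a unit circle in $\R^n$, with $n\ge2$.
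This gives two non-congruent sets of nine vertices of a regular $15$-gon.
A ball meets the circle in an arc.
Rotating the center of the ball in the plane of the circle keeps the length of the arc
and makes its position uniform.
By the first example, the $k$-fold covers of the two finite sets have equal volumes.
For $r<1$, a subset has enclosing radius at most $r$ iff it lies in an arc of length $2\arcsin r$,
and for $r\ge1$ every subset qualifies.
By \eqref{eq:euler1}, the Euler characteristics are also equal.

\section{Discussion}
\label{sec:6}

For a Poisson point process, the statistics of the order-$k$ Delaunay mosaics
depend only on the density \cite{EdNi19}.
For a crystal, they determine the position of every point up to a global isometry.
This information survives Gaussian noise, and it does not fade as the order grows.
The second example shows that it comes from the periodicity:
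two clusters that are indistinguishable in isolation become distinguishable
once they are repeated along a lattice, however large its fundamental domain.

Three questions remain.
First, we do not settle the noiseless case in dimensions $n\ge4$.
The only missing step is the integrability used in Lemma~\ref{lem:distinct},
for which the bound of Lemma~\ref{lem:sparse} is then too weak.
Second, the proofs give no bound on the order $k$ that is needed to separate two given crystals.
Is there one in terms of the sizes and shapes of their fundamental domains?
Third, Sayre's equation has an analogue for quasicrystals,
and it would be interesting to know whether they too are determined by their multi-covers.

\end{document}
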